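\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\smallbreak\noindent{\bf Proof.~}}
{\unskip\nobreak\hfill$\blacksquare$\par\medbreak}
\newcounter{claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{claim}{\refstepcounter{claim}%
\par\medskip\noindent{\it Claim~\theclaim.~}}{\par\smallskip}
\newenvironment{subproof}{\par\noindent{\sl Proof of Claim~\theclaim.~}}%
{$\,\triangleleft$\par\medskip}
\newcommand{\Case}[2]{\smallskip\par{\it Case #1:\/ #2.}}
\newcommand{\fo}[1]{\mathrm{FO}^{#1}}
\newcommand{\feq}{\stackrel{\mbox{\tiny def}}{=}}

\title{Alternation depth in two-variable logic:\\
A short proof of the linear lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

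\begin{abstract}
Let $A^2(n)$ be the least alternation depth that suffices to distinguish,
in two-variable first-order logic $\fo2$, any two $n$-vertex colored graphs
that this logic can distinguish at all. Berkholz, Krebs, and Verbitsky proved
that $A^2(n)>n/8-2$, a quantitative form of the strictness of the alternation
hierarchy of $\fo2$. We give a one-page proof of the stronger bound
$A^2(n)\ge\lfloor n/2\rfloor-2$. Each of our graphs consists of two cliques
with a path deleted from both, a single color is used, and Duplicator's
strategy rests on a single invariant.

A separate argument shows that $A^2(n)\le\lfloor n/2\rfloor+1$. Hence the new
lower bound is tight up to an additive constant.
\end{abstract}

\section{Introduction}

A first-order sentence \emph{distinguishes} a structure $G$ from a structure
$H$ if it holds in $G$ and fails in $H$. Its \emph{alternation depth} is the
largest number of blocks of like quantifiers in a chain of nested quantifiers,
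counted after all negations are moved to the atoms. We write $A^2(G,H)$ for the
smallest alternation depth of a distinguishing sentence in $\fo2$, first-order
logic with two variables. Maximizing $A^2(G,H)$ over the pairs of $n$-vertex
colored graphs for which such a sentence exists gives the
\emph{alternation function} $A^2(n)$.

This function was introduced by Berkholz, Krebs, and Verbitsky \cite{BKV}.
If it is unbounded, then the quantifier alternation hierarchy of $\fo2$ does
not collapse, and its growth tells us how small the graphs witnessing this
can be. Strict alternation hierarchies were known earlier for full first-order
logic (Chandra and Harel \cite{ChandraH}) and for $\fo2$ over words (Weis and
Immerman \cite{WeisI}). The main result of \cite{BKV}, stated there as
Theorem~4.1, is the bound
\begin{equation}\label{eq:bkv}
A^2(n)>n/8-2.
\end{equation}
It is within a constant factor of the bound $A^2(n)\le n+1$ given by the color
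stabilization argument of Immerman and Lander \cite{ImmermanL}.

The only proof of (\ref{eq:bkv}) known to us is the original one. It glues two
ladders together in two different ways, marks the ends of the ladders with five
colors, and doubles the resulting graphs. Duplicator follows four rules that
refer to four partial isomorphisms, and the alternations are counted by tracing
a lost play backwards from its last round.

In Section~\ref{sec:lower} we obtain a stronger bound with much less work.
We take two disjoint cliques, delete a path from each, and color one end of
each path. The graphs to be distinguished differ only in the length of the
paths. Duplicator copies Spoiler when he plays close to a colored end, and
otherwise she plays off the paths. Her strategy is verified by looking at a
single round.

Section~\ref{sec:upper}, which is not needed for the lower bound, shows that
this construction is nearly optimal. It also settles, up to an additive~$1$,
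the question in \cite[Section~8]{BKV} whether the upper bound can be lowered
to $n/2$. Figure~\ref{fig:bounds} compares the old and the new bounds.

\begin{figure}[b]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l@{\qquad}ll@{\qquad}ll}
\hline\hline
 & \multicolumn{2}{l}{Known} & \multicolumn{2}{l}{This paper}\\
\hline
lower bound & $>n/8-2$ & \cite{BKV}
            & $\ge\lfloor n/2\rfloor-2$ & Theorem~\ref{thm:lower}\\
upper bound & $\le n+1$ & \cite{ImmermanL,BKV}
            & $\le\lfloor n/2\rfloor+1$ & Theorem~\ref{thm:upper}\\
\hline\hline
\end{tabular}
\caption{Bounds for $A^2(n)$ over colored graphs.}\label{fig:bounds}
\end{figure}

Two ideas of the lower bound proof come from \cite{BKV}. One is to use two
components, which makes Spoiler's moves to non-adjacent vertices harmless.
The other is to make each step towards a colored vertex cost him a change of
the graph. The latter mechanism also appears in modal logic, in connection with
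the nested simulations of Groote and Vaandrager \cite{GrooteV}; see the directed
ladder in \cite[Section~2]{MartensG}. Our contribution is to replace the ladders
by the complement of a path, with spare vertices to which Duplicator can always
retreat. The upper bound refines the stabilization argument of
\cite{ImmermanL}. No result of these papers is assumed in our proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

A \emph{colored graph} is a finite simple undirected graph with finitely many
unary relations. Formulas may use these relations, equality, and the adjacency
relation~$\sim$. If $\Phi(x)$ is a formula in the variables $x$ and $y$, then
$\Phi(y)$ denotes the result of interchanging the two variables throughout.

\subsection{The Ehrenfeucht-Fra\"iss\'e game}

In the \emph{2-pebble game} on $G$ and $H$ there are two pebbles, $x$ and $y$,
each with one copy for $G$ and one for $H$. In every round Spoiler (he) selects
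a pebble and a graph and places the corresponding copy on a vertex. Duplicator
(she) then places the other copy in the other graph. Spoiler wins as soon as
the pebbled vertices fail to define a partial isomorphism, and Duplicator wins
if this never happens. Spoiler may begin in either graph. He \emph{jumps}
whenever he plays in a graph other than that of his previous move.

We need only the easy direction of the standard connection between the game and
the logic (see, e.g., \cite{WeisI}), and we recall its proof.

\begin{lemma}\label{lem:game}
If an $\fo2$ sentence of alternation depth $a$ distinguishes $G$ from $H$,
then Spoiler can win the 2-pebble game with at most $a-1$ jumps.
\end{lemma}

\begin{proof}
Move the negations to the atoms. Spoiler descends through the sentence, always
holding a subformula that is true in $G$ and false in $H$ under the current
pebbling. At $\wedge$ or $\vee$, one of the operands has the same property.
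At $\exists$ he pebbles a witness in $G$, and at $\forall$ a counterexample
in $H$. He wins on reaching a literal, and he jumps only where the type of the
quantifier changes.
\end{proof}

\section{A lower bound for $A^2(n)$ over colored graphs}\label{sec:lower}

The following theorem implies (\ref{eq:bkv}).

\begin{theorem}\label{thm:lower}
$A^2(n)\ge\lfloor n/2\rfloor-2$, even over graphs with a single unary relation.
\end{theorem}

\begin{proof}
Let $m=\lfloor n/2\rfloor-2$. Since $A^2(n)\ge1$, we can assume that $m\ge2$.

Take two disjoint cliques with $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$
vertices, to be called the \emph{halves}. In each half, give the labels
$1,\ldots,m$ to $m$ vertices, delete the edges between consecutive labels, and
color the vertex labeled~$1$ red. This is the graph $G$. The graph $H$ is
obtained in the same way with the labels $1,\ldots,m-1$; see
Fig.~\ref{fig:graphs}. The labels are not part of the vocabulary.

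The unlabeled vertices are called \emph{spare}. Each half has at least two of
them, and a spare vertex is adjacent to all other vertices of its half. Two
labeled vertices of the same half are adjacent exactly when their labels differ
by at least~$2$. We write $\ell(v)$ for the label of $v$ and set
$\ell(v)=\infty$ if $v$ is spare.

\begin{figure}
\centering
\begin{tikzpicture}[x=.75cm,
  vx/.style={circle,draw,inner sep=2.2pt,fill=white}]
\begin{scope}
  \draw[rounded corners,gray] (.4,-.8) rectangle (7.6,.5);
  \node at (-.1,-.15) {$G$};
  \draw[dashed,thick] (1,0) -- (5,0);
  \node[vx,fill=red] at (1,0) {};
  \foreach \i in {2,...,7} \node[vx] at (\i,0) {};
  \foreach \i in {1,...,5} \node at (\i,-.45) {\small$\i$};
  \foreach \i in {6,7} \node at (\i,-.45) {\small$\infty$};
\end{scope}
\begin{scope}[xshift=6.8cm]
  \draw[rounded corners,gray] (.4,-.8) rectangle (7.6,.5);
  \node at (-.1,-.15) {$H$};
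  \draw[dashed,thick] (1,0) -- (4,0);
  \node[vx,fill=red] at (1,0) {};
  \foreach \i in {2,...,7} \node[vx] at (\i,0) {};
  \foreach \i in {1,...,4} \node at (\i,-.45) {\small$\i$};
  \foreach \i in {5,6,7} \node at (\i,-.45) {\small$\infty$};
\end{scope}
\end{tikzpicture}
\caption{Proof of Theorem~\protect\ref{thm:lower}: one half of each graph for
$n=14$. Dashed lines are the deleted edges. All other pairs within a half are
adjacent.}\label{fig:graphs}
\end{figure}

\begin{claim}\label{cl:dist}
$G$ is distinguishable from $H$ in $\fo2$.
\end{claim}

\begin{subproof}
Let $\Phi_1(x)$ say that $x$ is red, and let
$$
\Phi_{i+1}(x)\feq\bigwedge_{j\le i}\neg\Phi_j(x)\ \wedge\
\neg\exists y\,\bigl(x\sim y\wedge\Phi_i(y)\bigr).
$$
If $i<m$, then in either graph a vertex $v$ with $\ell(v)>i$ has no neighbor
labeled $i$ exactly when $\ell(v)=i+1$. By induction, $\Phi_i$ defines the set
of vertices labeled $i$ for every $i\le m$. Thus $\exists x\,\Phi_m(x)$ holds
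in $G$ and fails in~$H$.
\end{subproof}

\begin{claim}\label{cl:dupl}
Duplicator wins the 2-pebble game on $G$ and $H$ if Spoiler jumps at most
$m-2$ times.
\end{claim}

\begin{subproof}
Duplicator keeps a threshold $t$. It starts at $m$ and drops by~$1$ whenever
Spoiler jumps, so that $2\le t\le m$. Suppose that the two copies of a pebble
lie on $u$ and $v$, where $u$ is in the graph in which Spoiler currently plays.
Her invariant is that every such pair satisfies
\begin{equation}\label{eq:inv}
\ell(u)=\ell(v),\qquad\text{or else}\qquad
\ell(u)\ge t\ \text{ and }\ \ell(v)\ge t+1.
\end{equation}
As $t\ge2$, this ensures that $u$ is red if and only if $v$ is red. A jump
exchanges the roles of $u$ and $v$ and lowers $t$ by~$1$, which
preserves~(\ref{eq:inv}).

Let Spoiler now pebble $u'$ while the other pebble lies on $u$ and $v$.
If $u'=u$, Duplicator answers with $v$. Otherwise she plays in the half
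containing $v$ if $u'\sim u$, and in the opposite half if $u'\not\sim u$.
(If the other pebble is not yet in use, either half will do.) In this half she
chooses her vertex $v'$ as follows.
\begin{itemize}
\item
If $\ell(u')\ge t$, then $v'$ is a spare vertex different from $v$.
\item
If $\ell(u')<t$, then $v'$ is the vertex labeled $\ell(u')$, which exists
because $\ell(u')\le m-1$.
\end{itemize}
In both cases the pair $u',v'$ satisfies (\ref{eq:inv}), and it remains to
check equality and adjacency.

If $u'\not\sim u$, then $v'$ and $v$ lie in different halves, so they are
distinct and non-adjacent. Let $u'\sim u$. If $v'$ or $v$ is spare, then
$v'\sim v$. Otherwise $\ell(v')=\ell(u')<t$, and (\ref{eq:inv}) leaves two
possibilities. Either $\ell(v)=\ell(u)$, so that $v',v$ carry the same labels as
the adjacent vertices $u',u$, or $\ell(v)\ge t+1\ge\ell(v')+2$. Each of them
gives $v'\sim v$.
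\end{subproof}

By Lemma~\ref{lem:game}, the two claims show that $m\le A^2(G,H)<\infty$.
\end{proof}

\begin{remark}\rm
The sentence $\exists x\,\Phi_m(x)$ has quantifier depth $m$. Therefore
$A^2(G,H)=m$, and this sentence is equivalent to no $\fo2$ sentence of smaller
alternation depth. So the hierarchy is strict already over graphs with one
unary relation. This relation cannot be dropped, because over uncolored graphs
the hierarchy collapses to its second level \cite[Theorem~7.1]{BKV}.
\end{remark}

\section{An upper bound for $A^2(n)$}\label{sec:upper}

The construction above spends two vertices on each alternation. We now show
that no construction can spend less.

\begin{theorem}\label{thm:upper}
$A^2(n)\le\lfloor n/2\rfloor+1$.
\end{theorem}

\begin{proof}
The case $n=1$ is trivial. Let $G$ and $H$ have $n\ge2$ vertices each, and
suppose that they agree on all $\fo2$ sentences of alternation depth at most
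$a=\lfloor n/2\rfloor+1$. By Lemma~\ref{lem:game}, it suffices to show that
Duplicator wins the 2-pebble game with no limit on the jumps.

Let $V$ be the disjoint union of the two vertex sets, and let $k\ge1$. We call
$X\subseteq V$ a \emph{$\Sigma_k$-set} if it is defined in both graphs by one
$\fo2$ formula $X(x)$, with negations only at atoms, in which every chain of
nested quantifiers fits the pattern $\exists^*\forall^*\exists^*\cdots$ with $k$
possibly empty blocks. The $\Sigma_k$-sets are closed under intersection, and
both they and their complements are $\Sigma_{k+1}$-sets. For a quantifier-free
formula $\theta(x,y)$ and a $\Sigma_k$-set $C$, let $\theta C$ denote the
$\Sigma_k$-set defined by $\exists y\,(\theta(x,y)\wedge C(y))$.

A set is \emph{thin} if it has exactly one vertex in each graph, and
\emph{thick} if it has at least two in each. Every nonempty $\Sigma_a$-set $X$
is thin or thick, because $G$ and $H$ agree on $\exists x\,X(x)$ and on
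$\exists x\exists y\,(x\ne y\wedge X(x)\wedge X(y))$. Thin sets are useful for
the following reason:
\begin{equation}\label{eq:thin}
\text{if $C$ is a thin $\Sigma_k$-set, then $V\setminus\theta C=(\neg\theta)C$
is a $\Sigma_k$-set.}
\end{equation}
Taking $x=y$ for $\theta$, we see that $V\setminus C$ is then a $\Sigma_k$-set
as well.

Consider partitions of $V$ into thin and thick classes such that the vertices
of each class satisfy the same unary relations. The \emph{weight} $w$ of such a
partition is the number of thin classes plus twice the number of thick ones,
so $2\le w\le n$. Call the partition \emph{cheap} if its thick classes are
$\Sigma_{\lfloor w/2\rfloor}$-sets and its thin classes are
$\Sigma_{\lceil w/2\rceil}$-sets. The partition determined by the unary
relations is cheap, as its classes are defined without quantifiers. Fix a cheap
partition with as many classes as possible.

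\begin{claim}\label{cl:stable}
For any classes $C$ and $D$ and any $\theta$, the class $D$ is either contained
in $\theta C$ or disjoint from it.
\end{claim}

\begin{subproof}
Suppose that both $D_1=D\cap\theta C$ and $D_2=D\setminus\theta C$ are nonempty,
and let $k=\lfloor w/2\rfloor$. Both $\theta C$ and its complement are
$\Sigma_{k+1}$-sets. For thick $C$ this holds because $\theta C$ is a
$\Sigma_k$-set, and for thin $C$ it follows from (\ref{eq:thin}). Hence $D_1$
and $D_2$ are $\Sigma_{k+1}$-sets. Since $k+1\le a$, each of them is thin or
thick, and consequently $D$ is thick.

Replace $D$ by $D_1$ and $D_2$. The weight grows by the number of thick sets
among these two, so the other classes still meet their requirements. We check
that $D_1$ and $D_2$ do too, which contradicts the choice of the partition.

\Case{1}{$w=2k+1$}
Thin classes are allowed to be $\Sigma_{k+1}$-sets. If a new class is thick,
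the weight becomes at least $2k+2$, and the same is allowed for thick classes.

\Case{2}{$w=2k$}
Now $C$ and $D$ are $\Sigma_k$-sets, and hence so is $D_1$. If $D_1$ is thin,
then $D_2=D\setminus D_1$ is also a $\Sigma_k$-set. If $D_1$ is thick, the new
weight is $2k+1$ for thin $D_2$ and $2k+2$ for thick $D_2$. Either way, $D_2$
is allowed to be a $\Sigma_{k+1}$-set.
\end{subproof}

Duplicator wins by keeping the two copies of each pebble in a common class.
While only one pebble is in use, she can do so because every class meets both
graphs. Suppose that Spoiler pebbles $u'$ in a class $C$ while the other pebble
lies on $u$ and $v$, with $u$ in the same graph as $u'$. Let $\theta$ be the one
among the formulas $x=y$, $x\sim y$, and $x\ne y\wedge x\not\sim y$ that holds
for $(u,u')$. Then $u\in\theta C$, and Claim~\ref{cl:stable} gives
$v\in\theta C$. Duplicator answers with a vertex $v'\in C$ such that $\theta$
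holds for $(v,v')$.
\end{proof}

\section{Discussion and further questions}

Theorems~\ref{thm:lower} and~\ref{thm:upper} leave four possible values for
$A^2(n)$. Which of them is the right one for large $n$?

Our graphs are dense, whereas the ladders of \cite{BKV} have bounded degree.
Can alternation depth $n/2-O(1)$ be required for graphs of bounded degree?

The construction says nothing about three variables. Two vertices lie in the
same half and carry consecutive labels exactly when they are distinct,
non-adjacent, and have a common neighbor. An existential sentence with three
variables can therefore follow a deleted path from its red end, and so
distinguish $G$ from $H$. The question of \cite{BKV} whether the alternation
function of $\fo3$ is at least linear calls for a different idea.

\begin{thebibliography}{9}

\bibitem{BKV}
C.~Berkholz, A.~Krebs, and O.~Verbitsky.
Bounds for the quantifier depth in finite-variable logics: Alternation
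hierarchy.
\emph{ACM Transactions on Computational Logic}, 2015, doi:10.1145/2732409.
Theorem and section numbers refer to arXiv:1212.2747.

\bibitem{ChandraH}
A.~K.~Chandra and D.~Harel.
Structure and complexity of relational queries.
\emph{Journal of Computer and System Sciences} 25:99--128, 1982.

\bibitem{GrooteV}
J.~F.~Groote and F.~Vaandrager.
Structured operational semantics and bisimulation as a congruence.
\emph{Information and Computation} 100:202--260, 1992.

\bibitem{ImmermanL}
N.~Immerman and E.~Lander.
Describing graphs: A first-order approach to graph canonization.
In \emph{Complexity Theory Retrospective}, pages 59--81. Springer, 1990.

\bibitem{MartensG}
J.~Martens and J.~F.~Groote.
Computing minimal distinguishing Hennessy-Milner formulas is NP-hard, but
variants are tractable.
arXiv:2307.05265, 2023.

\bibitem{WeisI}
P.~Weis and N.~Immerman.
Structure theorem and strict alternation hierarchy for $\fo2$ on words.
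\emph{Logical Methods in Computer Science} 5(3), 2009.

\end{thebibliography}

\end{document}
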